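\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pts}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\rch}{\operatorname{rch}(\M)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\DelT}{\Del_{T\M}(\Pts)}
\newcommand{\DelR}{\Del_{\R^N|_\M}(\Pts)}
\newcommand{\DelI}{\Del_{\M}(\Pts)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Intrinsic Delaunay Triangulations of Submanifolds\\ by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

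\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boissonnat, Dyer and Ghosh that the
tangential, restricted and intrinsic Delaunay complexes of a power-protected
sample of a closed submanifold of Euclidean space are equal, and triangulate
the submanifold. The proof consists of two convexity estimates and a degree
argument. It makes no use of the shape of the simplices, so the thickness and
sparsity hypotheses can be dropped, and the homeomorphism is obtained under an
explicit bound on the sampling radius. We also give a short analysis of their
refinement algorithm, which produces such samples.
\end{abstract}

\section{Introduction}

This paper concerns the conditions under which the Delaunay complex of a finite
set $\Pts$ on a smooth closed $m$-dimensional submanifold $\M\subset\R^N$ is a
triangulation of $\M$. Three complexes go by this name. The intrinsic complex
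uses geodesic distance, the restricted complex~\cite{ES97} uses ambient
distance, and the tangential complex~\cite{BG14} is assembled from the tangent
spaces at the sample points.

For surfaces in $\R^3$ a dense generic sample suffices; see
Shewchuk~\cite{She26} and Khoury~\cite{Kho26} for recent bounds on the
restricted complex. In higher dimensions density is not enough. Boissonnat,
Dyer and Ghosh~\cite{BDG13a} showed this for the intrinsic complex, refuting a
claim of Leibon and Letscher~\cite{LL00}. Their main theorem says that the three
complexes agree and triangulate $\M$ when the tangential simplices are thick
and their empty balls are \emph{power-protected}. They also gave an algorithm
that achieves these conditions.

Their proof projects the sample into charts, follows thickness and protection
through the projection, and invokes a stability theorem for Euclidean Delaunay
triangulations~\cite{BDG13b}. The homeomorphism is a separate theorem of
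Boissonnat and Ghosh~\cite{BG10,BG14}, adapted from Whitney~\cite{Whi57}.
Boissonnat, Dyer, Ghosh and Wintraecken~\cite{BDGW23} later reorganised that
part around distortion bounds and Whitney's lemma on simplexwise positive maps.
Attali and Lieutier~\cite{AL22a} avoided Whitney's lemma for the related flat
Delaunay complex. They reduce the homeomorphism to five structural conditions,
which are then verified from bounds on heights, angles and protection.

Our proof obtains the equalities and the homeomorphism together. Let $K$ be the
tangential complex, and let $L$ be either of the other two.
\begin{enumerate}[nosep]
\item $L\subseteq K$, by Carath\'eodory's theorem in a tangential Voronoi cell.
\item The closest point projection is injective on $|K|$, by evaluating one
affine function at two Voronoi vertices.
\item The projection maps $|L|$ onto $\M$, because $L$ is the nerve of a cover
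of $\M$.
\end{enumerate}
It follows that $L=K$ and that the projection is a homeomorphism. We never
bound an angle, perturb a circumcentre, orient a simplex, or check that a
complex is a manifold. The only outside results needed are Federer's inequality
for the reach, elementary facts about polytopes, and the degree modulo $2$.

Some ingredients have clear antecedents. Boissonnat, Dyer, Ghosh and
Oudot~\cite{BDGO17} showed that power protection passes from top-dimensional
simplices to their faces, with a loss linear in the dimension. Our use of
convex combinations of Voronoi vertices follows their idea, and
Lemma~\ref{lem:faces}(c) is a tangential form of their separation lemma. The
near ties of Lemma~\ref{lem:ties} are a variant of de Silva's relaxed Delaunay
simplices~\cite{dS08}. Attali and Lieutier~\cite{AL22b} compare powers at two
points with the same projection, as we do in Step 2, and nerve maps are
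standard. What we add is the shrinking step in Lemma~\ref{lem:ties}, the
reduction to disjoint simplices in Lemma~\ref{lem:inj}, and the way the three
steps are combined.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:equating}
contains the main theorem with its whole proof. Sections~\ref{sec:algorithm}
and~\ref{sec:analysis} are not needed for that proof. They recall the algorithm
of~\cite{BDG13a} and reprove its guarantee.

\section{Background}
\label{sec:background}

Throughout, $\M\subset\R^N$ is a smooth compact submanifold without boundary,
of dimension $m\ge1$, and $\Pts\subset\M$ is finite. We write $T_x\M$ for the
affine tangent space at $x$, $d_\M$ for geodesic distance, and $\dist$ for
Euclidean distance to a set. Balls $B(c,r)$ are open and Euclidean.

\subsection{Sampling parameters}

The set $\Pts$ is a \emph{$\varrho$-sample set} if $\dist(x,\Pts)<\varrho$ for
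every $x\in\M$. It is \emph{$\lambda$-sparse} if distinct points of $\Pts$ are
more than $\lambda$ apart. An \emph{$\eps$-net} is an $\eps$-sparse
$\eps$-sample set.

\subsection{Simplices and complexes}

A \emph{$j$-simplex} is a set $\sigma$ of $j+1$ points, not necessarily
affinely independent. Its longest and shortest edges have lengths
$\Delta(\sigma)$ and $\ell(\sigma)$, and the \emph{altitude} of a vertex $q$ is
$D(q,\sigma)=\dist(q,\aff(\sigma\setminus q))$. The \emph{thickness} is
$\Upsilon(\sigma)=\min_qD(q,\sigma)/(j\Delta(\sigma))$, which is at most $1/j$;
a single point has thickness $1$.

The \emph{carrier} $|K|$ of a complex $K$ on $\Pts$ is the compact set of
probability vectors $\lambda=(\lambda_q)_{q\in\Pts}$ whose support belongs to
$K$. It is mapped to $\R^N$ by $\iota(\lambda)=\sum_q\lambda_qq$.

\subsection{The reach}

The \emph{reach} $\rch>0$ is the supremum of the $r$ such that every point
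within distance $r$ of $\M$ has a unique closest point on $\M$. Our theorems
are invariant under scaling, so \textbf{we take $\rch=1$ in all lemmas and
proofs}. Federer's inequality~\cite[Theorem 4.18]{Fed59} then reads
\begin{equation}
\label{eq:fed}
|\ip{y-x}{\nu}|\le\tfrac12\norm{\nu}\,\norm{y-x}^2
\qquad\text{for $x,y\in\M$ and $\nu$ normal to $\M$ at $x$.}
\end{equation}
Equivalently, $\dist(y,T_x\M)\le\frac12\norm{y-x}^2$. We use three familiar
consequences, which are derived in Appendix~\ref{app:reach}.

\begin{lem}[Reach estimates]
\label{lem:reach}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The closest point projection $\pi$ is continuous on
$\{z:\dist(z,\M)<1\}$, and $z-\pi(z)$ is normal to $\M$ at $\pi(z)$.
\item If $x,y\in\M$ and $r=\norm{x-y}\le1$, then $r\le d_\M(x,y)\le r(1+r)$.
\item If $p\in\M$ and $z\in T_p\M$, then $\dist(z,\M)\le\frac12\norm{z-p}^2$.
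\end{enumerate}
\end{lem}

\section{Equating Delaunay structures}
\label{sec:equating}

We first define the three complexes and state the main result,
Theorem~\ref{thm:main}. The remainder of the section proves it.

\subsection{Delaunay structures on manifolds}

Given a metric $d$ on $\M$, a simplex $\sigma\subseteq\Pts$ belongs to the
\emph{Delaunay complex} $\Del_d(\Pts)$ if there is an $x\in\M$ with
$d(x,q)=d(x,\Pts)$ for all $q\in\sigma$. The ambient metric gives the
\emph{restricted} complex $\DelR$, and $d_\M$ gives the \emph{intrinsic}
complex $\DelI$.

A point $c\in\R^N$ is a \emph{Delaunay centre} of $\sigma$ if every vertex of
$\sigma$ is a nearest point of $\Pts$ to $c$, in Euclidean distance. The
\emph{tangential} complex $\DelT$ consists of the simplices that have a
Delaunay centre on $T_p\M$ for at least one of their vertices $p$.

\begin{de}[Power protection]
A ball $B(c,R)$ with the vertices of $\sigma$ on its boundary is
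\emph{$\delta^2$-power-protected} for $\sigma$ if
$\norm{c-q}^2-R^2>\delta^2$ for every $q\in\Pts\setminus\sigma$.
\end{de}

\begin{thm}[Intrinsic Delaunay triangulation]
\label{thm:main}
Let $\Pts$ be a $\frac12\rch$-sample set. Suppose that for each $m$-simplex
$\sigma\in\DelT$ and each $p\in\sigma$, there is a $\delta^2$-power-protected
ball for $\sigma$ with centre on $T_p\M$ and radius less than $\eps$. If
\begin{equation}
\label{eq:hyp}
\eps\le\frac{\rch}{100}
\qquad\text{and}\qquad
\delta^2\ge\frac{320\,(m+1)\,\eps^3}{\rch},
\end{equation}
then
\[
\DelT=\DelR=\DelI,
\]
and $\pi\circ\iota$ is a homeomorphism from the carrier of this complex onto
$\M$.
\end{thm}

This contains the main structural result of~\cite{BDG13a}, which is the
following statement.

\begin{cor}[{\cite[Theorem 3.5]{BDG13a}}]
\label{cor:bdg}
Let $\Pts$ be a $\mu_0\eps$-sparse $\frac12\rch$-sample set. Suppose that each
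$m$-simplex of $\DelT$ has thickness at least $\Upsilon_0$, and is protected as
in Theorem~\ref{thm:main} with $\delta\ge\delta_0\mu_0\eps$. If
$\delta_0^2\mu_0^2\le\frac17$ and
\[
\eps\le\frac{\Upsilon_0^2\mu_0^3\delta_0^2\,\rch}{1.5\times10^6},
\]
then $\DelT=\DelR=\DelI$, and this complex is homeomorphic to $\M$.
\end{cor}

In~\cite{BDG13a} the homeomorphism is asserted only for sufficiently small
$\eps$. The density of $\Pts$ is implicit in the statement there, and the proof
takes $\Pts$ to be an $\eps$-sample set, which is more than we ask. Some such
assumption is necessary, since a single point satisfies all the other
hypotheses.

\subsection{The tangential cells}

When a point $p\in\Pts$ has been fixed, we write
\[
h_q(z)=\norm{z-q}^2-\norm{z-p}^2=\norm{q-p}^2-2\ip{z-p}{q-p},
\qquad q\in\Pts.
\]
These functions are affine, so the \emph{tangential cell}
\[
V_p=\{z\in T_p\M: h_q(z)\ge0\text{ for all }q\in\Pts\}
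\]
is a convex polyhedron containing $p$.

\begin{lem}[Cells are bounded]
\label{lem:bounded}
If $\Pts$ is a $\varrho$-sample set with $\varrho\le\frac12$, then
$V_p\subset B(p,2\varrho)$.
\end{lem}
\begin{proof}
Otherwise $V_p$ contains a point $z$ with $\dist(z,\Pts)=\norm{z-p}=2\varrho$.
By Lemma~\ref{lem:reach}(c), some $x\in\M$ has
$\norm{x-z}\le2\varrho^2\le\varrho$, and then $\dist(x,\Pts)\ge\varrho$.
\end{proof}

Thus $V_p$ is a polytope. For a vertex $c$ of $V_p$, let
$\sigma_c=\{q:h_q(c)=0\}$ be the set of its nearest sample points. We call
$V_p$ \emph{protected} if each of its vertices $c$ satisfies
\[
\norm{c-p}<\eps,\qquad \#\sigma_c=m+1,\qquad
h_q(c)>\delta^2\ \text{ for all }q\in\Pts\setminus\sigma_c.
\]
For the rest of this section we assume the hypotheses of
Theorem~\ref{thm:main} and put $K=\DelT$. The next lemma does not
use~\eqref{eq:hyp}.

\begin{lem}[Faces of the cells]
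\label{lem:faces}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Every $V_p$ is protected.
\item $K$ consists of the simplices $\sigma_c$ and their faces. If
$p\in\tau\in K$, then $\tau\subseteq\sigma_c$ for some vertex $c$ of $V_p$.
\item Given also $q\in\Pts\setminus\tau$, we may choose this vertex so that
$h_q(c)>\delta^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) At a vertex $c$ of $V_p$, some $m$ of the functions $h_q$ vanish and have
independent gradients on $T_p\M$. These points $q$, together with $p$, form an
$m$-simplex of $K$, and $c$ is the only point of $T_p\M$ equidistant from its
vertices. So $c$ is the centre of the protected ball given by the hypothesis.

(b) Let $\tau\in K$. For some $p'\in\tau$, the Delaunay centres of $\tau$ in
$V_{p'}$ form a nonempty face, and $\tau\subseteq\sigma_{c'}$ for any vertex
$c'$ of that face. By hypothesis each $\sigma_{c'}$ has a Delaunay centre in
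$V_p$ for every $p\in\sigma_{c'}$. Hence all faces of $\sigma_{c'}$ are in $K$.
For the same reason, if $p\in\tau$ then the face
$F=\{z\in V_p:h_s(z)=0\text{ for all }s\in\tau\}$ is nonempty, and any vertex
$c$ of $F$ will do.

(c) Suppose $q\in\sigma_c$. Near $c$, the polytope $V_p$ is cut out by the $m$
independent inequalities $h_s\ge0$ with $s\in\sigma_c\setminus p$. We can
therefore move within $F$ so as to make $h_q$ positive. So in any case $h_q$ is
positive at some vertex of $F$, and by (a) it exceeds $\delta^2$ there.
\end{proof}

\subsection{Near ties}

Sample points that are almost nearest to a point $x$ span a simplex of $K$,
provided $x$ is close to the tangent space at its nearest sample point.

\begin{lem}[Near ties]
\label{lem:ties}
Let $p$ be a nearest point of $\Pts$ to $x\in\R^N$, and let
$t=\dist(x,T_p\M)$. If $V_p$ is protected, then
$\norm{x-p}\le(1+t)\eps+t$, and $V_p$ has a vertex $c$ such that $\sigma_c$
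contains every $q\in\Pts$ with
\begin{equation}
\label{eq:tie}
h_q(x)+2t\norm{q-p}^2\le\frac{\delta^2}{m+1}.
\end{equation}
\end{lem}
\begin{proof}
Let $y$ be the orthogonal projection of $x$ to $T_p\M$, and shrink it towards
$p$ by setting $z=(y+tp)/(1+t)$. By~\eqref{eq:fed},
\[
|h_q(y)-h_q(x)|=2|\ip{x-y}{q-p}|\le t\norm{q-p}^2.
\]
Since $(1+t)h_q(z)=h_q(y)+t\norm{q-p}^2$, we obtain
\begin{equation}
\label{eq:shrink}
0\le h_q(x)\le(1+t)\,h_q(z)\le h_q(x)+2t\norm{q-p}^2
\qquad\text{for all }q\in\Pts.
\end{equation}
In particular $z\in V_p$. Hence $\norm{y-p}=(1+t)\norm{z-p}\le(1+t)\eps$, which
gives the first claim.

By Carath\'eodory's theorem, $z$ is a convex combination of at most $m+1$
vertices of $V_p$. One of them, $c$, has weight at least $1/(m+1)$. If
$q\notin\sigma_c$, then $h_q(z)\ge h_q(c)/(m+1)>\delta^2/(m+1)$, and
\eqref{eq:shrink} shows that~\eqref{eq:tie} fails.
\end{proof}

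\begin{cor}[Inclusion]
\label{cor:incl}
Let $d$ be the ambient or the intrinsic metric on $\M$. Then
$\Del_d(\Pts)\subseteq K$, and $d(x,\Pts)<2\eps$ for all $x\in\M$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:ties} to $x\in\M$, and put $r=\norm{x-p}<\frac12$.
By~\eqref{eq:fed} we have $t\le r^2/2$. Therefore
$r\le\frac98\eps+\frac r4$, that is, $r\le\frac32\eps$. If $q$ is any
$d$-nearest sample point to $x$, then Lemma~\ref{lem:reach}(b) gives
\[
\norm{x-q}\le d(x,q)\le d(x,p)\le r(1+r)<2\eps.
\]
Consequently
\[
h_q(x)+2t\norm{q-p}^2\le r^3(2+r)+r^4(2+r)^2\le3r^3\le11\eps^3
\le\frac{\delta^2}{m+1}.
\]
So all these points $q$ lie in a single simplex $\sigma_c$.
\end{proof}

\subsection{The closest point projection}

Every simplex of $K$ has diameter less than $2\eps$. Hence $\iota(|K|)$ lies
within $2\eps$ of $\M$, and $\Pi=\pi\circ\iota:|K|\to\M$ is defined and
continuous.

\begin{lem}[Injectivity]
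\label{lem:inj}
The map $\Pi$ is injective.
\end{lem}
\begin{proof}
Suppose $\Pi(\lambda)=\Pi(\lambda')=x$ with $\lambda\ne\lambda'$. All points in
the supports of $\lambda$ and $\lambda'$ are within $4\eps$ of $x$. Separating
positive and negative parts, write $\lambda-\lambda'=\kappa(a-a')$, where
$\kappa>0$ and $a,a'$ are probability vectors with \emph{disjoint} supports
$\tau,\tau'\in K$. The vector
\[
w=\sum_q(a_q-a'_q)\,q=\frac{\iota(\lambda)-\iota(\lambda')}{\kappa}
\]
is normal to $\M$ at $x$. By~\eqref{eq:fed},
$\norm w^2=\sum_q(a_q-a'_q)\ip{q-x}{w}\le16\eps^2\norm w$, so
$\norm w\le16\eps^2$.

Consider the function
\[
A(z)=\sum_q(a_q-a'_q)\norm{z-q}^2,
\]
which is affine with gradient $-2w$. Choose $p'\in\tau'$ with
$a'_{p'}\ge1/(m+1)$, and any $p\in\tau$. By Lemma~\ref{lem:faces}(c), $\tau$
has a Delaunay centre $c\in V_p$ with $h_{p'}(c)>\delta^2$, and so
\[
A(c)=-\sum_{q\in\tau'}a'_q\,h_q(c)<-\frac{\delta^2}{m+1}.
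\]
By Lemma~\ref{lem:faces}(b), $\tau'$ has a Delaunay centre $c'\in V_{p'}$, and
there $A(c')\ge0$. Both centres are within $5\eps$ of $x$. Thus
\[
\frac{\delta^2}{m+1}<A(c')-A(c)\le2\norm w\,\norm{c-c'}\le320\,\eps^3,
\]
contrary to~\eqref{eq:hyp}.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d$ be either metric and let $L=\Del_d(\Pts)$, so that $L\subseteq K$ by
Corollary~\ref{cor:incl}. For a simplex $\sigma\subseteq\Pts$ outside $L$, the
continuous function $\max_{q\in\sigma}d(x,q)-d(x,\Pts)$ is positive (possibly
infinite) on the compact set $\M$. Let $\eta\in(0,\eps]$ be a common lower
bound for these finitely many functions. Then for each $x\in\M$ the weights
\[
\max\{0,\ d(x,\Pts)+\eta-d(x,q)\},\qquad q\in\Pts,
\]
have their support in $L$. Normalising them gives a continuous map
$\varphi:\M\to|L|$, with $\norm{\iota(\varphi(x))-x}<3\eps$.

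The maps $x\mapsto\pi\bigl((1-s)x+s\,\iota(\varphi(x))\bigr)$, for
$0\le s\le1$, form a homotopy from the identity of $\M$ to $\Pi\circ\varphi$.
A self-map of a closed manifold that is homotopic to the identity has degree
$1$ modulo $2$ on each component, and is therefore onto. Hence $\Pi(|L|)=\M$.

Since $\Pi$ is injective on $|K|\supseteq|L|$, this forces $|L|=|K|$, that is,
$L=K$. Finally, $\Pi$ is a continuous bijection between compact Hausdorff
spaces, so it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bdg}]
By Lemma~\ref{lem:faces}(a), $K$ contains an $m$-simplex with edges shorter
than $2\eps$. So $\mu_0<2$ and $\Upsilon_0\le1/m$. The assumed bounds now give
$\eps<1/100$ and
\[
\delta^2\ge\delta_0^2\mu_0^2\eps^2
\ge\frac{1.5\times10^6\,\eps^3}{\Upsilon_0^2\mu_0}
\ge7.5\times10^5\,m^2\eps^3,
\]
which implies~\eqref{eq:hyp}.
\end{proof}

\section{Algorithm}
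\label{sec:algorithm}

We now describe the refinement algorithm of~\cite{BDG13a}, which descends from
those of Li~\cite{Li03} and of Boissonnat and Ghosh~\cite{BG10}. Only the
notation is changed. The input is an $\eps$-net $\Pts_0$, together with
positive parameters $\alpha<\frac12$, $\beta>1$, $\Gamma_0<1$ and
$\delta_0<\frac14$.

\subsection{Components of the algorithm}

A simplex is \emph{good} if each of its $j$-faces has thickness at least
$\Gamma_0^j$, and \emph{bad} otherwise. A \emph{flake} is a bad simplex whose
proper faces are good. Every bad simplex contains a flake, and every flake has
dimension at least $2$.

A simplex $\tau$ \emph{fits} the sphere with centre $z$ and radius $\rho$ if
its vertices lie on that sphere, except for at most one vertex $q$, which
satisfies $0\le\norm{q-z}^2-\rho^2\le\delta_0^2\ell(\tau)^2$. This is the
condition expressed in~\cite{BDG13a} by elementary weight functions. It passes
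to faces of positive dimension. It also gives
$\Delta(\tau)\le\rho+(\rho^2+\delta_0^2\Delta(\tau)^2)^{1/2}$, and hence
\begin{equation}
\label{eq:diam}
\Delta(\tau)\le\frac{2\rho}{1-\delta_0^2}\le\frac{32}{15}\,\rho.
\end{equation}

Let $c$ be a vertex of $V_p$, and let $R=\norm{c-p}$. A \emph{configuration} at
$c$ is either an $m$-simplex $\sigma\subseteq\sigma_c$, or an $(m+1)$-simplex
that is obtained by adding a sample point to a good such $\sigma$ and fits the
sphere $\partial B(c,R)$. The \emph{picking region} is $B(c,\alpha R)\cap
T_p\M$. A set $\sigma\subseteq\Pts$ of at most $m+1$ points \emph{hits}
$x\in\M$ if $\sigma\cup\{x\}$ is a flake that fits a sphere of radius less than
$\beta R$.

For $y\in T_p\M$ with $\norm{y-p}\le\frac14$, let $\psi_p(y)$ be the point of
$\M\cap B(p,\frac12)$ whose orthogonal projection to $T_p\M$ is $y$. Its
existence is standard; see~\cite[Lemmas 5.3 and 5.4]{NSW08} and their proofs.
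Writing $r=\norm{\psi_p(y)-p}$, inequality~\eqref{eq:fed} gives
$\norm{y-p}^2\ge r^2-r^4/4\ge r^2/2$, and so
\begin{equation}
\label{eq:psi}
\norm{\psi_p(y)-y}\le r^2/2\le\norm{y-p}^2.
\end{equation}

\subsection{The refinement algorithm}

Starting from $\Pts=\Pts_0$, apply the following rules for as long as possible,
giving priority to the first. Then output $\DelT$.
\begin{description}
\item[Rule 1.] If some $V_p$ has a vertex $c$ with $\norm{c-p}\ge\eps$, insert
$\psi_p(c)$.
\item[Rule 2.] If there is a bad configuration at a vertex $c$ of some $V_p$,
draw $y$ uniformly from the picking region until no set hits $\psi_p(y)$, and
insert $\psi_p(y)$.
\end{description}

\section{Analysis of the algorithm}
\label{sec:analysis}

\begin{thm}[Algorithm guarantee]
\label{thm:algo}
There is a constant $\gamma>0$, depending only on $m$ and $\beta$, with the
following property. If
\[
\Gamma_0\le\gamma\alpha^m,\qquad
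\delta_0^2\le\Gamma_0^{m+1},\qquad
\eps\le\frac{\delta_0^2\,\rch}{26000\,(m+1)},
\]
then the algorithm terminates with probability one. The final sample is
$\eps/9$-sparse and satisfies the hypotheses of Theorem~\ref{thm:main} with
$\delta=\delta_0\eps/9$, and all simplices of the output are good. In
particular the output equals $\DelI$ and triangulates $\M$.
\end{thm}

This recovers~\cite[Theorem 5.2]{BDG13a}. Hypothesis $\mathcal H2$ there bounds
$\Gamma_0$ by $\alpha^m$ times an unspecified constant, as our first condition
does. Our second condition is $\mathcal H3$, and our third follows from
$\mathcal H5$, which is $\eps\le\delta_0^2\Gamma_0^{2m}\rch/(1.1\times10^9)$.

We take $\gamma\le\frac14$. Then $\eps\le1/1000$ and
$2\eps<\Gamma_0^{m+1}\le\Gamma_0$.

\subsection{Termination of the algorithm}

We keep the plan of~\cite{BDG13a}: an induction for sparsity, followed by a
volume estimate based on the small altitudes of flakes.

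\begin{lem}[Sparsity invariant]
\label{lem:sparse}
A point inserted by Rule 1 is more than $\eps/2$ from the current sample.
Whenever Rule 2 applies, $R\ge15\eps/64$, and $\psi_p(y)$ is more than $\eps/9$
from the current sample for every $y$ in the picking region.
\end{lem}
\begin{proof}
The ball $B(c,R)$ contains no sample point, and $R<2\eps$ by
Lemma~\ref{lem:bounded}. By~\eqref{eq:psi}, the distance in question is at
least $R-R^2>\eps/2$ for Rule 1, and at least $R-R/2-(3R/2)^2\ge0.49R$ for
Rule~2. Since $0.49\cdot\frac{15}{64}>\frac19$, it remains to bound $R$.

Let $\tau$ be a flake in the bad configuration, and let $x$ be its newest
vertex. If $x\in\Pts_0$, or if $x$ was inserted by Rule 1, then
$\Delta(\tau)>\eps/2$, and~\eqref{eq:diam} gives $R\ge15\eps/64$. Otherwise $x$
was inserted by Rule 2, with some radius $R'$, and was not hit by
$\tau\setminus x$. As $\tau$ fits a sphere of radius $R$, we have
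$R\ge\beta R'$, and the bound follows by induction.
\end{proof}

\begin{lem}[Good points invariant]
\label{lem:good}
If $\gamma$ is small enough, each draw in Rule 2 succeeds with probability at
least $\frac12$.
\end{lem}
\begin{proof}
Implied constants depend only on $m$ and $\beta$. Suppose that $\sigma$ hits
$x=\psi_p(y)$, and put $\tau=\sigma\cup\{x\}$ and $k=\#\sigma$. The edges of
$\tau$ have lengths between $\eps/9$ and $3\beta\eps$, so
$\tau\subset B(p,5\beta\eps)$. By~\eqref{eq:fed}, points of $\M$ in this ball
are within $O(\eps^2)=O(\Gamma_0\eps)$ of $T_p\M$. For small $\gamma$, the
sample points among them therefore project to points at least $\eps/10$ apart.
By packing, there are $O(1)$ possible sets $\sigma$. The picking region has
radius between $\alpha\eps/5$ and $\eps$. So it suffices to show that, for a
fixed $\sigma$, the points $y$ lie in a set of volume $O(\Gamma_0\eps^m)$.

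Some vertex $q$ of the flake $\tau$ has $D(q,\tau)<k\Gamma_0^k\Delta(\tau)$. If
$q\ne x$, computing the volume of $\tau$ in two ways gives
$D(x,\tau)D(q,\sigma)=D(q,\tau)D(x,\tau\setminus q)$, and
$D(q,\sigma)\ge\Gamma_0^{k-1}\eps/9$ because $\sigma$ is good. In either case
\begin{equation}
\label{eq:alt}
\dist(x,\aff\sigma)=D(x,\tau)=O(\Gamma_0\eps).
\end{equation}
If $k\le m$, this confines $y$ to a slab of width $O(\Gamma_0\eps)$ in $T_p\M$,
as required.

Now let $k=m+1$. Put $g(u)=\norm{u-z}^2-\rho^2$, where $z$ and $\rho<\beta R$
describe a sphere that $\tau$ fits. Let $g_0$ be the corresponding function for
one fixed point hit by $\sigma$. The function $g-g_0$ is affine, has gradient
$O(\eps)$, and is $O(\Gamma_0^{m+1}\eps^2)$ on the vertices of $\sigma$. Since
$\sigma$ is good, the point of $\aff\sigma$ closest to $x$ has barycentric
coordinates $O(\Gamma_0^{-m})$, so $g-g_0=O(\Gamma_0\eps^2)$ there.
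By~\eqref{eq:alt} the same holds at $x$, and therefore
$g_0(x)=O(\Gamma_0\eps^2)$.

Projecting to $T_p\M$, we find that $g_0=O(\Gamma_0\eps^2)$ at $y$ and at the
projected vertices of $\sigma$. On $T_p\M$ we can write
$g_0(u)=\norm{u-o}^2-s$, with $o\in T_p\M$ and $s\le\beta^2\eps^2$. One of the
projected vertices is at least $\eps/20$ from $o$, so $s\ge\eps^2/500$ for
small $\gamma$. Hence $\norm{y-o}=\sqrt s+O(\Gamma_0\eps)$, and $y$ lies in a
shell of volume $O(\Gamma_0\eps^m)$.
\end{proof}

Since $\M$ is compact, Lemma~\ref{lem:sparse} bounds the number of insertions.
By Lemma~\ref{lem:good}, each one is almost surely completed.

\subsection{Output quality}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
It remains to examine the final sample, for which no rule applies. With
$\delta=\delta_0\eps/9$, the inequalities~\eqref{eq:hyp} hold.

We first show that each $V_p$ is protected. Let $c$ be a vertex of $V_p$, so
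$\norm{c-p}<\eps$. Choose an $m$-simplex $\sigma\subseteq\sigma_c$ containing
$p$; it is good. Suppose that some $q\notin\sigma$ has $h_q(c)\le\delta^2$. By
sparsity, $\phi=\sigma\cup\{q\}$ is a configuration, so it too is good. Its
affine hull has dimension $m+1$, and so is parallel to a unit vector $\nu$
normal to $\M$ at $p$. Write $\nu=\sum_{s\in\phi\setminus p}b_s(s-p)$, where
$|b_s|\le1/D(s,\phi)$. By~\eqref{eq:fed} and~\eqref{eq:diam},
\[
1=\sum_{s}b_s\ip{s-p}{\nu}
\le\frac{(m+1)\Delta(\phi)^2}{2\min_sD(s,\phi)}
=\frac{\Delta(\phi)}{2\Upsilon(\phi)}
\le\frac{2\eps}{\Gamma_0^{m+1}}<1,
\]
which is absurd. Thus $\sigma_c=\sigma$ and $V_p$ is protected.

Now let $\sigma$ be an $m$-simplex of $\DelT$. Then $\sigma=\sigma_c$ for a
vertex $c$ of some cell. Let $p$ be any vertex of $\sigma$. By
Lemma~\ref{lem:reach}(c), $c$ is within $\eps^2/2$ of $\M$, and
so~\eqref{eq:fed} gives $t=\dist(c,T_p\M)\le2\eps^2$. For $q\in\sigma$ we have
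\[
h_q(c)+2t\norm{q-p}^2\le16\eps^4\le\frac{\delta^2}{m+1}.
\]
The proof of Lemma~\ref{lem:ties} used only that $V_p$ is protected. Applying
it with $x=c$, we get $\sigma=\sigma_{c'}$ for a vertex $c'$ of $V_p$. So
$\sigma$ has a protected ball of radius less than $\eps$ centred on $T_p\M$,
and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions}

Power protection of order $m\eps^3/\rch$ is by itself enough to make the three
Delaunay complexes equal and homeomorphic to $\M$. Thickness enters only in the
algorithm, as a means of obtaining protection. Our argument depends on the
embedding, which is what makes differences of squared distances affine. For
abstract Riemannian manifolds, Delaunay triangulations are constructed
in~\cite{BDG18} by way of stability in charts, and we do not know whether the
present method can replace that analysis.

\appendix
\section{Background results for manifolds}
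\label{app:reach}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
(a) Let $z,z'$ be within distance $s<1$ of $\M$, with closest points $x,x'$.
The vectors $z-x$ and $z'-x'$ are normal at $x$ and $x'$, by first variation.
By~\eqref{eq:fed},
\begin{align*}
\norm{x-x'}^2&=\ip{z-z'}{x-x'}+\ip{z-x}{x'-x}+\ip{z'-x'}{x-x'}\\
&\le\norm{z-z'}\,\norm{x-x'}+s\norm{x-x'}^2.
\end{align*}
So $\pi$ is $(1-s)^{-1}$-Lipschitz on the points within distance $s$ of $\M$.

(b) The segment $[x,y]$ stays within $r/2$ of $\M$. Its image under $\pi$ is
therefore a path of length at most $r/(1-r/2)\le r(1+r)$.

(c) Let $\zeta$ be the unit speed geodesic leaving $p$ in the direction $z-p$.
Its acceleration is normal to $\M$. Applying~\eqref{eq:fed} to $\zeta(s)$ and
$\zeta(s+h)$ with $\nu=\zeta''(s)$, and letting $h\to0$, gives
$\norm{\zeta''(s)}\le1$. By Taylor's formula, $\norm{\zeta(s)-z}\le s^2/2$ for
$s=\norm{z-p}$.
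\end{proof}

\end{document}
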